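\documentclass[11pt]{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[bf,font=small]{caption}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}{Fact}
\newtheorem{puzzle}{Puzzle}

\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\QSTAB}{QSTAB}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\ex}{exit}
\DeclareMathOperator{\tail}{tail}
\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\CIS}{\mathrm{CIS}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}}

\title{Three Partial Orders and Clique vs.\ Independent Set}
\author{Claude}
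\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.}
We construct unions of three comparability graphs for which every linear programming relaxation of the stable set polytope that implies the clique inequalities, even up to a constant factor, has superpolynomial size. Hence the clique vs.\ independent set problem of Yannakakis needs superlogarithmic randomised communication already on a proper hereditary class of graphs. The same class has polynomial clique--stable set separators, so such separators do not suffice for small linear programs.
\end{quote}

\section{Three questions about hereditary classes}

\subsection{Separators}
Let $G=(V,E)$ be an $n$-vertex graph. A \emph{separator} for $G$ is a family of subsets of $V$ such that, whenever a clique $K$ and a stable set $S$ are disjoint, some member of the family contains $K$ and avoids $S$. Yannakakis~\cite{Yan91} proved that $n^{O(\log n)}$ sets always suffice. Whether polynomially many suffice is equivalent to the polynomial version of the Alon--Saks--Seymour problem~\cite{BLT14}. They do not~\cite{Goo15}, and the exponent $\log n$ is now known to be optimal~\cite{BBGJK21,Pab26}.

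These lower bounds are for unrestricted graphs, whereas Yannakakis was interested in structured ones, above all in perfect graphs. The weakest structural assumption is that $G$ lies in a \emph{proper hereditary class}: it is $H$-free, meaning that it has no induced copy of some fixed graph $H$.

\begin{puzzle}\label{p1}
For every $H$, do the $H$-free graphs have separators of polynomial size?
\end{puzzle}

Bousquet, Lagoutte, and Thomass\'e~\cite{BLT14} conjectured that they do.

\subsection{Linear programs}
Separators were introduced as a necessary condition for small linear programs. Let $\STAB(G)$ be the convex hull of the indicator vectors of stable sets, and let
\[
\QSTAB(G)\coloneqq\Big\{x\in\mathbb{R}_{\ge0}^V:\ \sum_{v\in K}x_v\le1\text{ for every clique }K\Big\}.
\]
The two polytopes coincide exactly for perfect graphs. For $\gamma\ge1$, a \emph{$\gamma$-formulation} of $G$ is a linear system, possibly with auxiliary variables, whose projection $P$ satisfies
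\[
\STAB(G)\ \subseteq\ P\ \subseteq\ \gamma\cdot\QSTAB(G).
\]
Its \emph{size} is its number of inequalities. If semidefinite constraints are allowed, the theta body achieves $\gamma=1$ in polynomial size for every graph~\cite{GLS88}. For linear constraints we have the following.

\begin{fact}[\cite{Yan91}]
Every graph has a $1$-formulation of size $n^{O(\log n)}$. The comparability graph of a partial order has one of polynomial size.
\end{fact}

\begin{puzzle}\label{p2}
For every $H$, do the $H$-free graphs have $1$-formulations, or at least $O(1)$-formulations, of polynomial size?
\end{puzzle}

\noindent
{\bf Our main result} answers Puzzle~\ref{p2} in the negative. It is enough to overlay three partial orders.

\subsection{Protocols}
The general upper bounds above come from a communication protocol. In the \emph{clique vs.\ independent set} problem $\CIS_G$, Alice holds a clique, Bob holds a stable set, and they must decide whether the two intersect. A deterministic protocol with $c$ bits yields a $1$-formulation of size $2^c+O(n)$, and $c=O(\log^2n)$ is always possible~\cite{Yan91}. For unrestricted graphs this is essentially optimal~\cite{GPW18}, even with randomness~\cite{GJPW18}.

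\begin{puzzle}\label{p3}
For every $H$, can $\CIS_G$ on $H$-free graphs be solved with $O(\log n)$ bits?
\end{puzzle}

A positive answer to Puzzle~\ref{p3} would imply one to Puzzle~\ref{p2}, which would imply one to Puzzle~\ref{p1}.

\section{Our contributions}

Let $\U_t$ be the class of graphs whose edge set is a union of $t$ comparability graphs. This class is hereditary. A graph in $\U_t$ with clique number $\omega$ can be coloured with $\omega^t$ colours, by recording the height of each vertex in each order. So the graphs in $\U_t$ are $H$-free for any triangle-free $H$ of chromatic number above $2^t$.

Say that a matrix $A$, indexed by the cliques and the stable sets of $G$, has \emph{advantage $\epsilon$} if its entries lie in $[0,1]$ and $A(K,S)\ge A(K',S')+\epsilon$ whenever $K\cap S=\emptyset$ and $K'\cap S'\neq\emptyset$. The \emph{nonnegative rank} of $A$ is the least number of nonnegative rank-one matrices that sum to $A$.

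\begin{theorem}\label{thm:main}
For all $c\ge1$ and $\epsilon\in(0,1]$ there are arbitrarily large graphs in $\U_3$ for which every matrix with advantage $\epsilon$ has nonnegative rank greater than $n^c$.
\end{theorem}

\begin{theorem}\label{thm:det}
For every fixed $q\ge1$ there are arbitrarily large graphs $G\in\U_{2q+1}$ for which $\CIS_G$ requires $\log n\cdot(\log\log n)^{q/2-o(1)}$ bits of deterministic communication.
\end{theorem}

\begin{theorem}\label{thm:sep}
For every fixed $t$, the graphs in $\U_t$ have separators of polynomial size.
\end{theorem}

To our knowledge, no superlogarithmic lower bound for $\CIS_G$, and no superpolynomial lower bound for formulations, was previously known in any proper hereditary class. Table~\ref{tab} gives the context.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\toprule
\bf Reference & \bf Graphs & \bf Separators & \bf $1$-formulations\\
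\midrule
Yannakakis \cite{Yan91} & all & $n^{O(\log n)}$ & $n^{O(\log n)}$\\
Yannakakis \cite{Yan91} & $\U_1$ & $n^{O(1)}$ & $n^{O(1)}$\\
Bousquet et al.\ \cite{BLT14} & $H$-free, $H$ split & $n^{O(1)}$ & \\
see Aprile and Faenza \cite{AF20} & $H$-free, $H$ threshold & $n^{O(1)}$ & $n^{O(1)}$\\
\midrule
G\"o\"os \cite{Goo15} & all & $n^{\Omega(\log^{0.12}n)}$ & $n^{\Omega(\log^{0.12}n)}$\\
Balodis et al.\ \cite{BBGJK21} & all & $n^{\tilde\Omega(\log n)}$ & $n^{\tilde\Omega(\log n)}$\\
Pabbaraju \cite{Pab26} & all & $n^{\Omega(\log n)}$ & $n^{\Omega(\log n)}$\\
\midrule
\bf This work & $\U_3$ & $n^{O(1)}$ & $n^{\omega(1)}$\\
\bottomrule
\end{tabular}
\caption{Worst-case sizes of separators and formulations within a class of graphs.}
\label{tab}
\end{table}

\subsection{Applications: Linear programs and randomised protocols}

\begin{corollary}\label{cor:lp}
There is no constant $\gamma$ for which the graphs in $\U_3$ have $\gamma$-formulations of polynomial size.
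\end{corollary}
\begin{proof}
Take a $\gamma$-formulation of size $s$. By Farkas' lemma, for each clique $K$ the function $\gamma-\sum_{v\in K}x_v$ equals, on the feasible region, a nonnegative combination of the $s$ slacks and the constant $1$. Evaluating at a lift of each stable set shows that the matrix $1-|K\cap S|/\gamma$ has nonnegative rank at most $s+1$. It has advantage $1/\gamma$.
\end{proof}

\begin{corollary}\label{cor:rand}
The bounded-error randomised communication complexity of $\CIS_G$ on $\U_3$ is not $O(\log n)$, even with public coins.
\end{corollary}
\begin{proof}
The inputs have $n$ bits, so public coins can be made private at a cost of $O(\log n)$ bits~\cite{New91}. For a private-coin protocol with $O(\log n)$ bits, the matrix of probabilities of answering ``disjoint'' has constant advantage and polynomial nonnegative rank.
\end{proof}

A series of papers constructs polynomial separators for special classes, motivated by the question of whether perfect graphs have polynomial formulations~\cite{BLT14,LT16,BLMP18,CS21}. Theorem~\ref{thm:sep} and Corollary~\ref{cor:lp} show that, for hereditary classes, polynomial separators are strictly weaker than polynomial formulations. They also show that Theorem~\ref{thm:main} cannot be proved by bounding rectangle covers, which is the method of~\cite{Goo15,BBGJK21,Pab26}.

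\paragraph{What we do not prove.}
We do not settle Yannakakis's question for perfect graphs, nor Puzzle~\ref{p1} for general $H$. The exponent in Theorem~\ref{thm:main} grows very slowly with $n$, and we do not know whether the theorem holds for $\U_2$.

\paragraph{Other related work.}
As in~\cite{Goo15,BBGJK21}, our graphs come from lifting an unambiguous DNF. The new task is to find a hard DNF whose lift is so structured. Letting the condition for comparability weaken as the difference between two levels grows is an idea from Fox's construction of posets~\cite{Fox06}. Our encoding combines additive secret sharing~\cite{BL88} with coset coding~\cite{OW84}, and the symbols $y_j$ below play a role similar to the cells of a cheat sheet~\cite{ABK16}. Forcing a nonnegative sum of juntas to overcount is a known way to bound its degree~\cite{GJ16,GHJ22}, although the inputs we need for it are new. For extremal properties of $\U_t$, see~\cite{CCC26} and its references.

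\section{From ordered DNFs to partial orders}\label{sec:graph}

We first isolate the property of a DNF that puts its lift in $\U_{2q+1}$. Let $X$ be a finite linearly ordered set of \emph{items}, and let $J=[L]^q$ be a set of \emph{classes}. Each item $x$ has a set $B_x$ of boolean variables, and each class $j$ has a set $Y_j$. For $\tau\subseteq X$ write $B_\tau\coloneqq\bigcap_{x\in\tau}B_x$. For each pair $(x,j)$ there is a boolean function $T_{x,j}$, called a \emph{test}, that depends only on $B_x\cup Y_j$.

Two tests \emph{conflict on} a set of variables if no satisfying assignment of one agrees on that set with a satisfying assignment of the other. We call $f=\bigvee_{x,j}T_{x,j}$ an \emph{ordered DNF} if:
\begin{enumerate}[label=(C\arabic*),noitemsep]
\item for $x\ne x'$, the tests $T_{x,j}$ and $T_{x',j}$ conflict on $Y_j$;
\item for $j\neq j'$ and $x\le x'$, the tests $T_{x,j}$ and $T_{x',j'}$ conflict on $B_\tau$ for every set $\tau$ with $\{x,x'\}\subseteq\tau\subseteq[x,x']$ and $|\tau|\le L$.
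\end{enumerate}
Its \emph{width} is $\max|B_x\cup Y_j|$. No input passes two tests, so writing each test as a disjunction of its satisfying assignments gives an unambiguous DNF of that width.

\begin{lemma}\label{lem:graph}
Let $f$ be an ordered DNF of width at most $k$ on $N$ variables, and let $g\colon\{0,1\}^b\times\{0,1\}^b\to\{0,1\}$. There is a graph in $\U_{2q+1}$ with at most $|X||J|4^{bk}$ vertices that has cliques $K_\alpha$ and stable sets $S_\beta$, for $\alpha,\beta\in(\{0,1\}^b)^N$, satisfying $|K_\alpha\cap S_\beta|=f(g^N(\alpha,\beta))$.
\end{lemma}

\begin{proof}
A vertex $v$ consists of an item $x(v)$, a class $j(v)$, and two maps $\alpha^v,\beta^v\colon B_{x(v)}\cup Y_{j(v)}\to\{0,1\}^b$ such that applying $g$ coordinatewise gives an assignment passing $T_{x(v),j(v)}$. Let $K_\alpha$ contain the vertices for which $\alpha^v$ is a restriction of $\alpha$, and let $S_\beta$ contain those for which $\beta^v$ is a restriction of $\beta$. Then $|K_\alpha\cap S_\beta|$ counts the tests passed by $g^N(\alpha,\beta)$, as required.

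\emph{The orders.} Put $u\prec_0v$ if $j(u)=j(v)$, the maps $\alpha^u,\alpha^v$ agree on $Y_{j(u)}$, and either
\begin{itemize}[noitemsep,label=$-$]
\item $x(u)<x(v)$, or
\item $x(u)=x(v)$, $\alpha^u=\alpha^v$, and $\beta^u$ lexicographically precedes $\beta^v$.
\end{itemize}
This is a strict partial order. Next, for $i\in[q]$, put $u\prec_i^+v$ if
\begin{itemize}[noitemsep,label=$-$]
\item $j(u)$ and $j(v)$ agree in their first $i-1$ coordinates, and $\Delta\coloneqq j(v)_i-j(u)_i>0$;
\item $x(u)\le x(v)$; and
\item $\alpha^u$ and $\alpha^v$ agree on $B_\tau$ for some set $\tau$ of at most $\Delta+1$ items that contains $x(u),x(v)$ and lies in the interval between them.
\end{itemize}
Suppose $u\prec_i^+v\prec_i^+w$, with witnesses $\tau,\tau'$ and differences $\Delta,\Delta'$. The set $\tau\cup\tau'$ lies between $x(u)$ and $x(w)$. It has at most $\Delta+\Delta'+1$ items, because both witnesses contain $x(v)$. Finally, $\alpha^u$ and $\alpha^w$ agree on $B_{\tau\cup\tau'}=B_\tau\cap B_{\tau'}$. So $\prec_i^+$ is a strict partial order. Define $\prec_i^-$ in the same way with $x(u)\ge x(v)$. Our graph is the union of the comparability graphs of these $2q+1$ orders.

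\emph{Each $K_\alpha$ is a clique.} Two of its vertices with the same class are comparable in $\prec_0$. Two whose classes first differ in coordinate $i$ are comparable in $\prec_i^+$ or $\prec_i^-$, with witness $\{x(u),x(v)\}$.

\emph{Each $S_\beta$ is stable.} Suppose $u,v\in S_\beta$ are adjacent. Wherever $\alpha^u$ and $\alpha^v$ agree, so do the outputs of $g$. If $u\prec_i^\pm v$, this contradicts (C2). If $u\prec_0v$, then (C1) forces $x(u)=x(v)$. But then $\beta^u=\beta^v$, contradicting $u\prec_0v$.
\end{proof}

\section{Encoding symbols by bits}\label{sec:enc}

Both of our ordered DNFs are first described over large alphabets. Fix integers $a,m\ge2$ and $r,\lambda\ge1$, and a set $J$ of $a$ classes. A \emph{symbolic input} assigns a $\lambda$-bit value to each of the \emph{symbols}
\[
y_j\quad(j\in J)\qquad\text{and}\qquad z_\sigma\quad(\sigma\subseteq[m],\ 1\le|\sigma|\le r).
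\]
The \emph{view} of $i\in[m]$ is the list of values of all $z_\sigma$ with $i\in\sigma$. We want an encoding in which one view can be read with $k$ bits, while a small constant times $ak$ bits reveal at most
\[
\ell\coloneqq ra^r
\]
views. It is important that $\ell$ does not depend on $m$.

\begin{lemma}\label{lem:enc}
There are integers $N,k$ with $a\lambda\le k\le2N$ and $\log N=O(r\log(am)+\log\lambda)$, a decoding map from $\{0,1\}^N$ onto the symbolic inputs, and sets $B_1,\dots,B_m$ and $Y_j$ $(j\in J)$ of bits, with the following properties.
\begin{enumerate}[label=\upshape(\alph*),noitemsep]
\item $|B_i\cup Y_j|\le k$ for all $i,j$. The bits in $Y_j$ determine $y_j$, and those in $B_\sigma$ determine $z_\sigma$.
\item Each $R\subseteq[N]$ has a set of \emph{exposed} symbols, which grows with $R$. For a uniformly random encoding of a symbolic input, the distribution of the bits in $R$ depends only on the values of the exposed symbols.
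\item If $0<\delta\le1/2$ and $|R|\le\delta ak/12$, then at most $\delta a$ of the $y_j$ are exposed, and some set of at most $\ell$ elements of $[m]$ meets every $\sigma$ for which $z_\sigma$ is exposed.
\end{enumerate}
\end{lemma}

We start with a set system. Let $\nu\coloneqq\lceil\ln(m+1)\rceil$ and $C\coloneqq100\ell\nu$, which is a multiple of $a$.

\begin{claim}\label{cl:design}
There are sets $E_1,\dots,E_m\subseteq[C]$, each of size at most $2C/a$, such that the intersections $E_\sigma\coloneqq\bigcap_{i\in\sigma}E_i$, for $1\le|\sigma|\le r$, are nonempty and satisfy the following. For any $a^r$ pairwise disjoint sets $\sigma$, the union of the $E_\sigma$ has more than $C/2$ elements.
\end{claim}
\begin{proof}
Put each element in each $E_i$ independently with probability $1/a$. By Chernoff's bound, some $E_i$ is too large with probability at most $me^{-C/(3a)}\le e^{-32\nu}$. Some $E_\sigma$ is empty with probability at most $(m+1)^re^{-C/a^r}\le e^{-99r\nu}$. Given $a^r$ disjoint sets $\sigma$, each element is independently left uncovered with probability at most $(1-a^{-r})^{a^r}\le1/e$. By Hoeffding's bound, at least half are uncovered with probability at most $e^{-C/30}\le e^{-3\ell\nu}$. There are at most $(m+1)^\ell\le e^{\ell\nu}$ such families. The total failure probability is below $1$.
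\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:enc}]
Let $D$ be the total number of bits in a symbolic input, and let $s\coloneqq8D$. There is a linear map $\Lambda\colon\F_2^s\to\F_2^D$ in which every nonzero combination of rows has weight above $s/4$. Indeed, a random matrix fails with probability at most $2^De^{-s/8}<1$. Such a map stays onto after at most $s/4$ of its columns are deleted.

The $N\coloneqq2sC$ bits are split into $2C$ \emph{cells} of $s$ bits. The first $C$ cells are identified with $[C]$, and the \emph{support} of $z_\sigma$ is $E_\sigma$. The other cells are divided evenly into the supports of the $a$ symbols $y_j$. Applying $\Lambda$ to a cell gives one $\lambda$-bit \emph{share} for every symbol. A symbol is decoded by adding its shares over the cells in its support. This decoding is onto because supports are nonempty. Let $B_i$ consist of the bits in the cells of $E_i$, and $Y_j$ of the bits in the support of $y_j$. Then (a) holds with $k\coloneqq3sC/a$, and the bounds on $k$ and $N$ are immediate.

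Call a cell \emph{heavy} if $R$ contains more than $s/4$ of its bits. Call a symbol \emph{exposed} if its whole support is heavy. To sample a uniform encoding, choose the shares of each symbol independently and uniformly subject to their sum, and then fill each cell with a uniform preimage under $\Lambda$. In a cell that is not heavy, the bits of $R$ are uniform whatever the shares are. For a symbol that is not exposed, the shares in heavy cells are uniform whatever its value is. This proves (b).

In (c) there are at most $4|R|/s\le\delta C$ heavy cells. So at most $\delta a$ of the $y_j$ are exposed. By Claim~\ref{cl:design}, a maximal disjoint family of sets $\sigma$ with $z_\sigma$ exposed has fewer than $a^r$ members. Its union is the required set.
\end{proof}

\section{Superpolynomial lower bound for Puzzle~\ref{p2}}\label{sec:lp}

\subsection{The function}

Take $q=1$ and $L=r=a$, so that $J=[a]$. The set $X$ of items will be a product of finite linearly ordered alphabets, ordered lexicographically. We identify it with $[m]$. For $\tau\subseteq X$ with $|\tau|\ge2$, let $\Br(\tau)$ be the set of positions that occur as the first difference between two members of $\tau$, and let $\tp(\tau)\coloneqq\min\Br(\tau)$. A tree with $|\tau|$ leaves has fewer than $|\tau|$ branching nodes, so
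\begin{equation}\label{eq:br}
|\Br(\tau)|\le|\tau|-1.
\end{equation}
Choose $\lambda$ so that a symbol can hold any item, class or letter, or a special value $\bot$. The test $T_{x,j}$ checks that
\[
y_j=x,\qquad z_{\{x\}}=j,\qquad z_\tau=x_{\tp(\tau)}\ \text{ for all $\tau\ni x$ with $2\le|\tau|\le r$}.
\]
Let $f$ be the disjunction of these tests, composed with the decoding of Lemma~\ref{lem:enc}.

This is an ordered DNF of width at most $k$. Condition (C1) holds because of $y_j$. For (C2) with $x=x'$, the two tests demand different values of $z_{\{x\}}$. If $x<x'$, every item between them shares their common prefix. So $\tp(\tau)$ is the first difference between $x$ and $x'$, and the two tests demand different values of $z_\tau$.

Call a function $h$ of symbolic inputs \emph{$(\ell,\delta)$-local} if it is a finite sum of nonnegative functions $\phi$, each of which depends only on the views of at most $\ell$ items and on at most $\delta a$ of the symbols $y_j$. We call those items the \emph{observers} of $\phi$. The heart of the paper is the following lemma. We first use it and then prove it.

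\begin{lemma}\label{lem:local}
For all $a=r\ge2$, $\ell\ge1$ and $\delta\in(0,1)$ there is a choice of $X$ such that the following holds. For every $(\ell,\delta)$-local function $h\le1$ there are a symbolic $0$-input $u$ and a symbolic $1$-input $v$ with $h(u)\le h(v)+2\delta$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

A \emph{conical $d$-junta} is a nonnegative combination of conjunctions of at most $d$ literals. We use the junta theorem of G\"o\"os, Lovett, Meka, Watson, and Zuckerman.

\begin{theorem}[\cite{GLMWZ16}]\label{thm:junta}
There is a constant $\kappa>0$ such that the following holds for every large enough power of two $N'$. Let $g$ be the inner product modulo $2$ of two strings of $b=100\log N'$ bits. For every $d\ge1$ and every rectangle $\mathcal R$ in the domain of $g^{N'}$ there is a conical $d$-junta $h$ such that, for all $\xi\in\{0,1\}^{N'}$,
\[
\big|\Pr[(\alpha,\beta)\in\mathcal R]-h(\xi)\big|\ \le\ 2^{-\kappa b}h(\xi)+2^{-\kappa db},
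\]
where $(\alpha,\beta)$ is uniform subject to $g^{N'}(\alpha,\beta)=\xi$.
\end{theorem}

Given $c$ and $\epsilon$, set $\delta\coloneqq\epsilon/8$ and choose $a$ with $\delta a/12-1\ge4c/\kappa$. Take $X$ from Lemma~\ref{lem:local} with $\ell=ra^r$. This fixes $f$, $N$ and $k$. Put $d\coloneqq\lfloor\delta ak/12\rfloor$, so that $\kappa d\ge4ck$. Pad $f$ with dummy variables to $N'$ variables, and let $G\in\U_3$ be given by Lemma~\ref{lem:graph} with the gadget of Theorem~\ref{thm:junta}. We now let $N'\to\infty$ with $f$ fixed. The number $n$ of vertices tends to infinity, and eventually $n\le2^{3bk}$.

Suppose that a matrix $A$ with advantage $\epsilon$ has nonnegative rank at most $n^c$. Let $\bar A(\xi)$ be the average of $A(K_\alpha,S_\beta)$ over $g^{N'}(\alpha,\beta)=\xi$. Each rank-one summand of $A$ has entries at most $1$. It is therefore the outer product of two $[0,1]$-valued vectors, and hence a convex combination of indicators of rectangles. Summing Theorem~\ref{thm:junta} over these gives a conical $d$-junta $h$ with
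\[
|\bar A-h|\ \le\ 2^{-\kappa b}h+n^c2^{-\kappa db}\ \le\ 2^{-\kappa b}h+2^{-cbk}.
\]
Since $\bar A\le1$, we get $|\bar A-h|\le\epsilon/8$ for large $N'$. Thus $h\le2$, and every value of $h$ on a $0$-input exceeds every value on a $1$-input by at least $3\epsilon/4$.

Fix the dummy variables, and average $h/2$ over the encodings of each symbolic input. By Lemma~\ref{lem:enc}(b,c), applied to each conjunction, the result is $(\ell,\delta)$-local. It is at most $1$, and it separates $0$-inputs from $1$-inputs by $3\epsilon/8>2\delta$. This contradicts Lemma~\ref{lem:local}. \qed

\subsection{Local functions overcount (Proof of Lemma~\ref{lem:local})}

\paragraph{Overview.}
Think of $X$ as the leaves of a tree. In a $1$-input, the symbols $z_\tau$ are signposts that point along the path to a leaf $p$. We erase the signposts in $r+1$ stages as we go down the path, until none remain. A function that separates this input from the $1$-input must gain some value from observers located in one of the stages. We arrange that a stage can be undone, in a way that goes unnoticed with a fixed positive probability by observers inside it, and that usually leaves no trace for later observers. The same stage can then be repeated many times along one path. The gains add up, contradicting $h\le1$.

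\paragraph{The items.}
Set $\eta\coloneqq\delta/(r+2)$ and $Q\coloneqq\lceil\ell/\eta\rceil$. Define
\[
M_{r+1}\coloneqq1,\qquad M_{i-1}\coloneqq\big\lceil8\ell^2M_i^\ell/\eta\big\rceil\quad(1\le i\le r+1).
\]
Positions are grouped into nested intervals called \emph{blocks}. A block of level $r+1$ is one position with alphabet $[Q]$. A block of level $i\le r$ consists of $M_i$ consecutive blocks of level $i+1$, its \emph{children}, followed by one \emph{label position} with alphabet $[M_i]^\ell$. The items are all strings on a single block of level $0$.

The \emph{body} of a block is the block without its own label position; at level $r+1$ it is the whole block. For a block $U$ with parent $W$, let $\tail(U)$ be the set of positions of $W$ that come after $U$. An item \emph{names} $U$ if the index of $U$ occurs in the $\ell$-tuple that the item has in the label position of $W$. So an item names at most $\ell$ children of each block.

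From now on $\tau$ denotes a set of items with $2\le|\tau|\le r$. Call $\tau$ \emph{$U$-good} if $\Br(\tau)$ meets $\tail(W)$ for every block $W\supseteq U$ of level at least $2$. If $U$ has level $0$ or $1$, every $\tau$ is $U$-good. If $U$ has level $r+1$, none is: the $r$ tails involved are disjoint, and \eqref{eq:br} applies.

\paragraph{The inputs.}
Fix an item $p$. For an item $w$, let $\ex(w)$ be the first position where $w$ differs from $p$, with $\ex(p)\coloneqq\infty$. Say that $w$ \emph{survives} a block $U$ if $\ex(w)$ comes after $U$. Say that $\tau$ is \emph{on the path} if its members agree with $p$ before position $\tp(\tau)$. Note that
\begin{equation}\label{eq:causal}
w\in\tau\text{ and $\tau$ is on the path}\quad\Longrightarrow\quad\tp(\tau)\le\ex(w).
\end{equation}
For a block $U$ with parent $W$, call $\tau$ \emph{$U$-kept} if
\begin{itemize}[noitemsep,label=$-$]
\item $\tau$ is $U$-good, or
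\item $\tau$ is $W$-good and contains an item that both survives and names $U$.
\end{itemize}

The blocks \emph{active for} $U$ are the children of $U$, the earlier siblings of $U$, and the earlier siblings of the ancestors of $U$. They are disjoint. They cover exactly the positions before $U$ and, unless $U$ has level $r+1$, the body of $U$.

Define the symbolic input $I(U,p)$ as follows. Set $z_\tau\coloneqq p_{\tp(\tau)}$ if $\tau$ is on the path, $\tp(\tau)$ lies in a block $U'$ active for $U$, and $\tau$ is $U'$-kept. Set every other symbol to $\bot$. This is a $0$-input, since all $y_j$ equal $\bot$. It depends only on the letters of $p$ in the active blocks.

Write $h=\sum\phi$ as in the definition of locality. Let $e_\phi$ be the largest exit of an observer of $\phi$, or $0$ if there is no observer. This depends on $p$. For uniformly random $p$, define
\[
\mu(U)\ \coloneqq\ \E_p\sum_{\phi\,:\ e_\phi\in\,\mathrm{body}(U)}\phi\big(I(U,p)\big).
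\]

\begin{claim}\label{cl:stage}
For every block $W$ of level at most $r$, the average of $\mu(U)$ over the children $U$ of $W$ is at most $\eta$.
\end{claim}

\begin{proof}
Let the children have level $i$. Form a random set $\D$ of children, independent of $p$, by including each independently with probability $1/(4\ell^2)$. Build an input $I^*=I^*(\D,p)$ from $I(W,p)$ as follows. For every $U\in\D$ and every $\tau$ on the path with $\tp(\tau)\in U$, redefine $z_\tau$:
\begin{itemize}[noitemsep,label=$-$]
\item if no member of $\tau$ survives $U$, give $z_\tau$ its value in $I(U,p)$;
\item otherwise set $z_\tau\coloneqq p_{\tp(\tau)}$ if $\tau$ is $U$-good, and $z_\tau\coloneqq\bot$ if it is not.
\end{itemize}

Fix a child $U$ and a summand $\phi$, and suppose $e_\phi$ lies in the body of $U$. Consider three conditions.
\begin{enumerate}[label=(\roman*),noitemsep]
\item $U\in\D$.
\item No other member of $\D$ contains the exit of an observer of $\phi$ or is named by such an observer.
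\item Every child of $U$ that contains the exit of an observer of $\phi$ is named by $p$.
\end{enumerate}
We show that they imply $\phi(I^*)=\phi(I(U,p))$. It suffices to compare the two values of $z_\tau$ when $\tau$ is on the path and contains an observer $w$. Let $t\coloneqq\tp(\tau)$. By \eqref{eq:causal} we have $t\le\ex(w)\le e_\phi$.

\emph{Case 1: $t$ lies in no member of $\D$.} Then $t$ comes before $U$, in a block that is active for both $W$ and $U$. The two values agree.

\emph{Case 2: $t\in U'$ for some $U'\in\D$ before $U$.} By (ii), $w$ survives $U'$. So $I^*$ asks whether $\tau$ is $U'$-good, while $I(U,p)$ asks whether it is $U'$-kept. Suppose it is kept but not good. Then it is $W$-good, so $\Br(\tau)$ misses $\tail(U')$. Moreover, some $v\in\tau$ survives and names $U'$. The items $v$ and $w$ agree to the end of $U'$, and they cannot first differ in $\tail(U')$. So they agree to the end of $W$, including its label position. Hence $w$ names $U'$, contradicting (ii).

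\emph{Case 3: $t$ lies in the body of $U$.} If no member of $\tau$ survives $U$, the values agree by definition. So let $v\in\tau$ survive $U$. If $U$ has level $r+1$, both values are $\bot$. Otherwise $t$ lies in a child $U'$ of $U$, and we must show that $\tau$ is $U$-good exactly when it is $U'$-kept. A $U'$-kept set is $U$-good by definition. Conversely, let $\tau$ be $U$-good. If $\ex(w)\in U'$, then $p$ names $U'$ by (iii), and so does $v$, which agrees with $p$ throughout $U$. Thus $\tau$ is $U'$-kept. If $\ex(w)\notin U'$, then $\ex(w)\in\tail(U')$. This position is the first difference between $v$ and $w$, so $\tau$ is $U'$-good.

It remains to count. Condition on the letters of $p$ up to the end of the body of $U$. They determine $I(U,p)$, whether $e_\phi$ lies in that body, and, if it does, the exits of all observers. Condition (ii) forbids at most $\ell+\ell^2\le2\ell^2$ children, so (i) and (ii) hold with probability at least $1/(8\ell^2)$. Independently, the letter of $p$ in the label position of $U$ satisfies (iii) with probability at least $M_i^{-\ell}$. (For $i=r+1$ the condition is vacuous.) For each $p$ and $\phi$, the position $e_\phi$ lies in the body of at most one child. Since all summands are nonnegative,
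\[
1\ \ge\ \E h(I^*)\ \ge\ \frac{1}{8\ell^2M_i^\ell}\sum_U\mu(U).
\]
There are $M_{i-1}\ge8\ell^2M_i^\ell/\eta$ children, and the claim follows.
\end{proof}

\paragraph{Finishing the proof.}
Starting from the block $U_0$ of level $0$, choose each $U_i$ uniformly among the children of $U_{i-1}$, for $i=1,\dots,r+1$. Choose $p\in X$ and $j\in J$ independently and uniformly. Let $u\coloneqq I(U_{r+1},p)$. Let $v$ be the input with $y_j=p$, with $z_{\{p\}}=j$, with $z_\tau=p_{\tp(\tau)}$ for all $\tau$ on the path, and with $\bot$ elsewhere. Every $\tau\ni p$ is on the path, so $v$ passes $T_{p,j}$. We split $\E h(u)$ into three parts according to $e_\phi$.

\emph{Summands with $e_\phi$ after $U_{r+1}$.} The input $u$ is determined by $U_{r+1}$ and the letters of $p$ before it. Given these, each observer survives $U_{r+1}$ with probability at most $1/Q$. As $h(u)\le1$, these summands contribute at most $\ell/Q\le\eta$.

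\emph{Summands with $e_\phi$ in $U_1$ but not after $U_{r+1}$.} Take the largest $i$ with $e_\phi\in U_i$. If $i\le r$, then $e_\phi$ lies in the body of $U_i$ and before $U_{i+1}$. All positions up to $e_\phi$ then lie in blocks active for both $U_i$ and $U_{r+1}$, so $\phi(u)=\phi(I(U_i,p))$ by \eqref{eq:causal}. This equality is trivial for $i=r+1$. By Claim~\ref{cl:stage}, these summands contribute at most $\sum_{i=1}^{r+1}\E\mu(U_i)\le(r+1)\eta$.

\emph{Summands with $e_\phi$ before $U_1$.} All positions up to $e_\phi$ lie in active blocks of level $1$, where every set is kept, and no observer equals $p$. By \eqref{eq:causal}, the observers have the same views in $u$ and $v$. With probability at least $1-\delta$ over $j$, the summand does not depend on $y_j$, and then $\phi(v)=\phi(u)$. As $h(u)\le1$, these summands contribute at most $\E h(v)+\delta$.

Altogether, $\E h(u)\le\E h(v)+\delta+(r+2)\eta=\E h(v)+2\delta$. Some outcome $(u,v)$ satisfies the same inequality. \qed

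\section{Quantitative lower bound for Puzzle~\ref{p3}}\label{sec:det}

Against deterministic protocols we can use a much smaller function, which gives Theorem~\ref{thm:det}.

\medskip
\begin{mdframed}
\begin{tabular}{rl}
\bf Given: & A fixed $q\ge1$ and a large integer $L$.\\[4pt]
\bf Construct: & An ordered DNF with classes $[L]^q$, width at most $k$, and\\
& $2^{O(L^2\log L)}$ variables, whose decision tree depth is $\Omega(L^qk)$.
\end{tabular}
\end{mdframed}
\medskip

\noindent
Let $a\coloneqq L^q$, $r\coloneqq L+2$, $\ell\coloneqq ra^r$ and $m\coloneqq r\ell+1$. Apply Lemma~\ref{lem:enc} with $\lambda\coloneqq\lceil\log(m!+1)\rceil$. Then $\log N=O(L^2\log L)$. The items are the permutations $\pi=\pi_1\cdots\pi_m$ of $[m]$ in lexicographic order, and item $\pi$ is given the variable set $B_{\pi_m}$. The test $T_{\pi,j}$ checks that $y_j=\pi$, that $z_{\{\pi_m\}}=j$, and that
\[
z_\sigma=\text{the element of $\sigma$ that comes first in $\pi$}\qquad\text{for all $\sigma\ni\pi_m$ with $2\le|\sigma|\le r$.}
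\]
Let $f$ be the disjunction of these tests.

\begin{claim}
$f$ is an ordered DNF.
\end{claim}
\begin{proof}
Condition (C1), and (C2) for equal items, hold as before. Let $\pi<\pi'$ first differ at position $t$, and let $\tau$ be as in (C2). All members of $\tau$ share their first $t-1$ entries. So the set
\[
\sigma\coloneqq\{\rho_m:\rho\in\tau\}\cup\{\pi_t,\pi'_t\}
\]
avoids those entries, and it has between $2$ and $r$ elements. One test demands $z_\sigma=\pi_t$ and the other demands $z_\sigma=\pi'_t$. The symbol $z_\sigma$ is determined by $B_\sigma\subseteq\bigcap_{\rho\in\tau}B_{\rho_m}$.
\end{proof}

\begin{claim}
Every decision tree for $f$ has depth greater than $\lfloor ak/24\rfloor$.
\end{claim}
\begin{proof}
The adversary keeps a list $P$ of distinct elements of $[m]$ that meets every $\sigma$ for which $z_\sigma$ is exposed. It commits to values for the exposed symbols. Each $y_j$ and each $z_{\{i\}}$ gets $\bot$, and every other $z_\sigma$ gets the element of $\sigma$ that comes first in $P$. It keeps its answers consistent with an encoding of some symbolic input that respects these commitments. By Lemma~\ref{lem:enc}(b), they are then consistent with an encoding of \emph{every} such input.

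When a query exposes new symbols $z_\sigma$, the adversary goes through them in turn, and appends the elements of $\sigma$ to $P$ whenever $\sigma$ misses $P$. Earlier commitments are unaffected. So the earlier answers extend to an encoding of an input that respects all commitments, and the adversary answers according to it.

Suppose at most $ak/24$ queries have been made. The appended sets are disjoint, so Lemma~\ref{lem:enc}(c) with $\delta=1/2$ gives $|P|\le r\ell<m$, and it shows that some $y_j$ is not exposed. Take a permutation $\pi$ that begins with $P$. Then $z_{\{\pi_m\}}$ is not exposed, so some input respects the commitments and passes $T_{\pi,j}$. Setting all the $y$-symbols to $\bot$ gives a $0$-input that also respects them.
\end{proof}

Let $g$ be the inner product gadget with $b=\Theta(\log N)$. The deterministic lifting theorem~\cite{CKLM19,WYY17} states that, for a large enough implicit constant, the deterministic communication complexity of $f\circ g^N$ is $\Omega(b)$ times the decision tree depth of $f$. For the graph $G\in\U_{2q+1}$ of Lemma~\ref{lem:graph}, the problem $\CIS_G$ therefore needs $\Omega(L^qbk)$ bits. In particular $n\to\infty$ as $L\to\infty$. Since $k\ge a\lambda$, we have $\log n=O(bk)$, and so $\log\log n=O(L^2\log L)$. The lower bound is thus
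\[
\Omega(L^q\log n)\ \ge\ \log n\cdot(\log\log n)^{q/2-o(1)},
\]
which proves Theorem~\ref{thm:det}.

\section{Polynomial separators (Proof of Theorem~\ref{thm:sep})}\label{sec:sep}

We use the solution of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture by Bousquet, Lochet, and Thomass\'e.

\begin{theorem}[\cite{BLoT19}]\label{thm:essw}
For every $t$ there is a constant $d_t$ such that the following holds. Let a finite set $Z$ carry $t$ partial orders, with every two elements comparable in at least one of them. Then there is a subset $Z'$ of size at most $d_t$ such that every element of $Z$ is, in one of the orders, less than or equal to an element of $Z'$.
\end{theorem}

Let $G$ be the union of the comparability graphs of $\le_1,\dots,\le_t$. Write $\le_i^+$ for $\le_i$ and $\le_i^-$ for its reverse. For a vertex $v$ and a sign vector $s\in\{+,-\}^t$, define the \emph{cone}
\[
\Gamma(v,s)\coloneqq\{u\in V:\ u\le_i^{s_i}v\text{ for some }i\}.
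\]
Let a clique $K$ and a stable set $S$ be disjoint, and let $v\in K$. In no order can $S$ have an element below $v$ and an element above $v$, because these two would be adjacent. So there is a sign vector $s(v)$ for which $\Gamma(v,s(v))$ avoids $S$.

For each $s$, apply Theorem~\ref{thm:essw} to the set $\{v\in K:s(v)=s\}$ with the orders $\le_i^{s_i}$. It shows that this set is covered by at most $d_t$ cones, all of which avoid $S$. Hence the unions of at most $2^td_t$ cones form a separator. It has at most $(2^tn+1)^{2^td_t}$ members. \qed

\end{document}
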